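\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\tcbset{colback=blue!3!white,colframe=blue!40!black,boxrule=0.8pt}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\lca}{LCA}
\DeclareMathOperator{\pth}{path}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\cutnorm}[1]{\|#1\|_{\infty\to1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Simple Proof of Optimal Phylogenetic Reconstruction\\ from Sampled Quartets}
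\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvanitakis, Chatziafratis, Luo and Makarychev recently proved that a phylogenetic tree on $n$ leaves can be learned in polynomial time, up to quartet distance $\eps$, from $O(n)$ random quartets with noisy labels. Their algorithm peels off small subtrees using a sequence of semidefinite programs, and then guesses how the pieces fit together.

We give a short proof of their theorem that needs neither peeling nor guessing. The matrix recording how often two leaves lie on the same side of a quartet is positive semidefinite, so one least-squares projection estimates it. This matrix also identifies almost every quartet with a constant gap, so single linkage through a few random leaves turns the estimate into a tree. The algorithm does not use the noise rate, and its running time improves from $(1/\eps)^{O(1/\eps)}\poly(n)$ to $\poly(n,1/\eps)$.
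\end{abstract}

\section{Introduction}\label{sec:intro}

How much of an evolutionary tree can be recovered when each species takes part in only a constant number of noisy experiments? In quartet-based phylogenetics, an experiment examines four species and reports how they split into two pairs. Throughout, a \emph{tree} is an unrooted tree whose internal vertices have degree three and whose leaves form a fixed set $L$ of size $n$. It \emph{satisfies} the quartet $ab|cd$ if $\pth(a,b)$ and $\pth(c,d)$ share no vertex. On any four leaves, it satisfies exactly one of the three possible quartets.

\begin{problem}[\textsc{MaxQuartetRec}]
Given a list $Q$ of quartets, find a tree $T'$ maximizing $\val_Q(T')$, the fraction of $Q$ that $T'$ satisfies. We denote the maximum by $\opt_Q$.
\end{problem}

Deciding whether $\opt_Q=1$ is already $\mathsf{NP}$-complete \citep{steel}. Approximation schemes were found for complete instances by \citet{jkl}, and for $\Theta(n^2\log n)$ quartets sampled from a tree by \citet{sy}.

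\subsection{Learning Trees from Noisy Samples}

In the learning problem, the quartets come from a hidden tree $T$, and the aim is to get close to $T$.

\begin{definition}[Quartet Distance]
For trees $T$ and $T'$, $\dist(T',T)$ is the fraction of the $4$-subsets of $L$ on which they satisfy different quartets.
\end{definition}

\paragraph{Random Classification Noise (RCN) Model.} Fix $0\le\eta<2/3$. A sample from $\mathcal{RCN}(\eta)$ is a quartet on a uniformly random $4$-subset of $L$. It is the quartet of $T$ with probability $1-\eta$, and each of the other two with probability $\eta/2$. We write
\[
\theta=1-\tfrac32\eta\in(0,1]
\]
for the difference between these probabilities. \citet[Theorem~1.5]{aclm} proved that, for fixed $\eps$ and $\eta$, $O(n)$ samples suffice to find in polynomial time, with probability $1-o(1)$, a tree within distance $\eps$ of $T$ and a $(1-\eps)$-approximate solution of \textsc{MaxQuartetRec} on the sample.

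\subsection{Our Results: A Short Proof with $m=\Theta(n)$ Quartets}

We prove their theorem in the following form.

\begin{tcolorbox}
\begin{theorem}[Tree Learning]\label{thm:main}
There are an absolute constant $C_0$ and a randomized algorithm with the following property. Let $0<\eps\le1$ and $0\le\eta<2/3$, and let $T$ be any tree with $n\ge C_0\theta^{-2}\eps^{-5}$ leaves. Given $\eps$ and a list $Q$ of $m\ge C_0\theta^{-4}\eps^{-10}n$ independent samples from $\mathcal{RCN}(\eta)$, the algorithm returns a tree $\widehat T$ such that, with probability at least $1-3\cdot2^{-n}$,
\[
\dist(\widehat T,T)\le\eps\qquad\text{and}\qquad \val_Q(\widehat T)\ge(1-\eps)\opt_Q .
\]
Its running time is bounded by a fixed polynomial in $n$ and $m$.
\end{theorem}
\end{tcolorbox}

The noiseless case is $\eta=0$. For fixed $\eps$ and $\eta$, the lower bound on $n$ is absorbed by the $o(1)$ in the original statement. The algorithm is not told $\eta$, and an upper bound on $\eta$ is needed only to decide how many samples to draw. A rescaling (Remark~\ref{rem:noise}) lowers the sample size to $O(\theta^{-2}\eps^{-10}n)$, which matches the bound in the original analysis.

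\paragraph{What is simpler.} The original proof solves a new semidefinite program (SDP) for each subtree that it removes. It must control buffer sets around these subtrees, the errors passed from one round to the next, and the two sides of a balanced root. It also guesses the cluster sizes and a skeleton joining the clusters, and the guessing costs a factor $(1/\eps)^{O(1/\eps)}$ in time. None of these steps appears here. We solve one convex program, whose analysis is a single expansion of a square, and then run single linkage. We also replace the Poissonization by a direct use of Hoeffding's inequality, and Warren's theorem by a count of the regions of a hyperplane arrangement. Besides the ellipsoid method, the proof uses only the four textbook facts in Appendix~\ref{app:ineq}.

\subsection{Further Related Work}

The closest work is that of \citet{aclm}, and we know of no other proof of their theorem. We keep four of their ideas: counting the pairs that form a side of a sampled quartet; controlling these counts with Grothendieck's inequality, following \citet{gv}; selecting among candidate trees by their score on the sample; and placing the leaves on a line to bound the dimension of the class of trees. We use none of their lemmas.

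The number of quartets that separate two leaves is, up to an affine change, a tree metric. See \citet[Theorem~2]{rhodes}, who bases a supertree method on this fact and points to earlier appearances of it, including the similarity matrix of \citet{astral}. The first half of Lemma~\ref{lem:gap} is a version of this fact. Our projection is a form of max-norm constrained least squares, which is standard in matrix completion \citep{fs,cz}. Fixing a base point and applying single linkage is the classical way to fit a tree when \emph{all} distances are accurate \citep{gromov,abfpt}. Fitting under average error is studied by \citet{cdkpt}, \citet{cs} and \citet{yim}. We do not need their results, since random landmarks reduce our case to the classical one. \citet{lin} uses a random reference set of leaves and a symmetry argument to test complete quartet systems.

What we add is the quantitative half of Lemma~\ref{lem:gap}, the short landmark analysis of Theorem~\ref{thm:cluster}, and the observation that together they allow the whole tree to be read from one matrix.

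\paragraph{Roadmap.} Section~\ref{sec:overview} explains the idea. Section~\ref{sec:reconstruction} gives the algorithm and derives Theorem~\ref{thm:main} from two lemmas about the similarity matrix, proved in Section~\ref{sec:matrix}, and a dimension bound, proved in Section~\ref{sec:dimension}. We write $J$ for the all-ones matrix, and $\inner{\cdot,\cdot}$ and $\|\cdot\|_F$ for the entrywise inner product and its norm. The notation $O(\cdot)$ hides only absolute constants, unless $\eps$ and $\eta$ are said to be fixed.

\section{Technical Overview}\label{sec:overview}

The proof revolves around one matrix. For $a,b\in L$, let
\begin{equation}\label{eq:P}
P_{ab}=\Pr_{c,d}\bigl[\pth(a,b)\cap\pth(c,d)=\emptyset\text{ in }T\bigr],
\end{equation}
where $c$ and $d$ are independent uniform leaves and $\pth(a,a)=\{a\}$. This definition can be read in two ways.

If we fix $c$ and $d$, the event says that $a$ and $b$ lie in the same component of $T\setminus\pth(c,d)$. So $P$ is an average of positive semidefinite matrices with entries in $\{0,1\}$. Such a matrix can be estimated in mean square from $O(n)$ samples, by projecting the table of observed pairs onto the positive semidefinite matrices with diagonal at most $1$.

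If we fix $a$ and $b$, the event says that $c$ and $d$ lie in the same component of $T\setminus\pth(a,b)$. So $P_{ab}$ is a sum of squares of subtree sizes. Expanding these squares shows that the quartet of $T$ on four leaves is the pairing with the largest total similarity, and that it usually wins by a constant gap.

It remains to turn an estimate of $P$ into a tree. Single linkage does this if every entry is accurate, but a few bad entries can ruin it. We therefore let it use only edges to a set of $O(1/\eps)$ random \emph{landmarks}. The outcome on four given leaves then depends on only $O(1/\eps^2)$ entries, and these are usually all accurate.

\section{Tree Reconstruction}\label{sec:reconstruction}

We begin with the two properties of $P$ that the algorithm uses. Both are proved in Section~\ref{sec:matrix}.

\begin{lemma}[Four-Point Gap]\label{lem:gap}
If $T$ satisfies $ab|cd$, then for some $g=g(\{a,b,c,d\})\ge0$,
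\begin{equation}\label{eq:four}
P_{ab}+P_{cd}-g=P_{ac}+P_{bd}=P_{ad}+P_{bc}.
\end{equation}
For every $t>0$, the fraction of the $4$-subsets of $L$ with $g\le t$ is $O(t)$.
\end{lemma}

\begin{lemma}[Estimation]\label{lem:estimate}
From $Q$ alone, one can compute in polynomial time a symmetric matrix $X$ such that, with probability at least $1-e^{-3n}$,
\[
\frac1{n^2}\Bigl\|X-\theta P-\frac\eta2J\Bigr\|_F^2\le8\sqrt{\frac nm}+\frac{49}n .
\]
\end{lemma}

The algorithm computes $X$, runs the \emph{clustering step} below $n$ times independently, and returns the resulting tree with the largest $\val_Q$. We call this last choice the \emph{verification step}.

\subsection{Clustering Step}

\begin{tcolorbox}[colback=white,colframe=black]
\textbf{Algorithm 1:} \textsc{Cluster}$(X,k)$. All ties are broken by a fixed order.
\begin{enumerate}
\item Choose distinct leaves $r,s_1,\dots,s_k$ uniformly at random. Let $S=\{s_1,\dots,s_k\}$ be the set of landmarks, and put $w(x,y)=X_{xy}-X_{xr}-X_{yr}$.
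\item Form a graph $H$ on $L$, with edge weights $w$. Join every two landmarks, and join each $x\notin S$ to the one landmark $s(x)$ that maximizes $w(x,s(x))$.
\item (Single linkage.) Start with each leaf as a one-vertex rooted tree, and scan the edges of $H$ from heaviest to lightest. When an edge joins two different trees, give their roots a common parent, labeled with the weight of that edge.
\item Return the final tree $T'$, with its root suppressed.
\end{enumerate}
\end{tcolorbox}

Since $H$ is connected, Step~3 ends with one rooted binary tree. Let $\widehat w(x,y)$ be the label of $\lca(x,y)$ in it. We use two standard properties of single linkage.
\begin{itemize}
\item[(a)] \emph{$\widehat w(x,y)$ is the maximum, over simple $x$--$y$ paths in $H$, of the smallest weight on the path.} Indeed, $x$ and $y$ are merged when the scanned edges first connect them.
\item[(b)] \emph{If $T'$ satisfies $ab|cd$, then $\widehat w(a,b)+\widehat w(c,d)$ is at least the corresponding sum for either other pairing.} Indeed, labels do not increase toward the root, and up to symmetry the four leaves have the shape $((a,b),(c,d))$ or $(((a,b),c),d)$. In the first case, $\widehat w(a,b)$ and $\widehat w(c,d)$ are at least the other four values. In the second, $\widehat w(a,b)\ge\widehat w(a,c)=\widehat w(b,c)$ and $\widehat w(c,d)=\widehat w(a,d)=\widehat w(b,d)$.
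\end{itemize}

\begin{theorem}[Correctness of the Clustering Step]\label{thm:cluster}
There is an absolute constant $C_1\ge1$ such that the following holds. If $k\ge3$, $n\ge k^2$, and $X$ is symmetric with $\|X-P\|_F^2\le n^2/k^5$, then the output $T'$ of \textsc{Cluster}$(X,k)$ satisfies $\E\dist(T',T)\le C_1/k$.
\end{theorem}

\begin{proof}
Let $u(x,y)=P_{xy}-P_{xr}-P_{yr}$ be the error-free version of $w$. For distinct $x,y,z\ne r$,
\[
u(x,y)=(P_{xy}+P_{zr})-(P_{xr}+P_{yr}+P_{zr}).
\]
The second bracket is symmetric in $x,y,z$. By \eqref{eq:four}, the two smallest of $u(x,y)$, $u(y,z)$, $u(x,z)$ are therefore equal, so $u(x,z)\ge\min\{u(x,y),u(y,z)\}$. By induction, for distinct $x_0,\dots,x_j\ne r$,
\begin{equation}\label{eq:ultra}
u(x_0,x_j)\ge\min_{1\le i\le j}u(x_{i-1},x_i).
\end{equation}

At most a $4(k+1)/n=O(1/k)$ fraction of the $4$-sets meet $S\cup\{r\}$. So we may draw $a,b,c,d$ with $(r,s_1,\dots,s_k,a,b,c,d)$ a uniform sequence of distinct leaves, and show that $T'$ and $T$ differ on $\{a,b,c,d\}$ with probability $O(1/k)$. Put $\gamma=1/k$. Each of the following events fails with probability $O(1/k)$.
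\begin{itemize}
\item[$\mathcal E_1$:] \emph{$|X_{xy}-P_{xy}|\le\gamma$ for all distinct $x,y$ among these $k+5$ leaves.} At most $n^2/k^3$ entries of $X$ have error above $\gamma$. Each of the $O(k^2)$ pairs is uniformly distributed, so it is bad with probability at most $2/k^3$.
\item[$\mathcal E_2$:] \emph{For all distinct $x,y\in\{a,b,c,d\}$, some $s\in S$ has $u(x,s)\ge u(x,y)$.} Given $r$ and $x$, the leaves $y,s_1,\dots,s_k$ are exchangeable. So $y$ is the unique maximizer of $u(x,\cdot)$ among them with probability at most $1/(k+1)$.
\item[$\mathcal E_3$:] \emph{$g(\{a,b,c,d\})>24\gamma$.} This is the second part of Lemma~\ref{lem:gap}.
\end{itemize}
Assume that all three hold. By $\mathcal E_1$, we have $|w-u|\le3\gamma$ on every pair from $S\cup\{a,b,c,d\}$. We claim that for distinct $x,y\in\{a,b,c,d\}$,
\begin{equation}\label{eq:sandwich}
u(x,y)-9\gamma\le\widehat w(x,y)\le u(x,y)+3\gamma .
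\end{equation}

For the upper bound, take any simple $x$--$y$ path in $H$. Its interior vertices are landmarks, because all other vertices have degree one. By \eqref{eq:ultra}, one of its edges has $u$-value at most $u(x,y)$, and hence weight at most $u(x,y)+3\gamma$. Now apply (a).

For the lower bound, $\mathcal E_2$ and the choice of $s(x)$ give $w(x,s(x))\ge u(x,y)-3\gamma$, and so $u(x,s(x))\ge u(x,y)-6\gamma$. The same holds for $y$ and $s(y)$. If $s(x)\ne s(y)$, then \eqref{eq:ultra} for the sequence $s(x),x,y,s(y)$ gives $u(s(x),s(y))\ge u(x,y)-6\gamma$, and so $w(s(x),s(y))\ge u(x,y)-9\gamma$. In either case, every edge of the path from $x$ through $s(x)$ and $s(y)$ to $y$ has weight at least $u(x,y)-9\gamma$. By (a), this proves \eqref{eq:sandwich}.

Finally, for each of the three pairings of $a,b,c,d$, the $u$-sum is the $P$-sum minus $P_{ar}+P_{br}+P_{cr}+P_{dr}$. By \eqref{eq:four} and \eqref{eq:sandwich}, the $\widehat w$-sum of the pairing of $T$ exceeds the other two by at least $g-18\gamma-6\gamma>0$. By (b), $T'$ satisfies this pairing.
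\end{proof}

\subsection{Verification Step}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil12C_1/\eps\rceil$. Replacing $X$ by $X'=(X-\frac\eta2J)/\theta$ applies an increasing affine map to all the weights $w$. This does not change the output of \textsc{Cluster}, which only compares weights. For large enough $C_0$, we have $n\ge k^2$, and Lemma~\ref{lem:estimate} gives
\[
\frac1{n^2}\|X'-P\|_F^2\le\frac1{\theta^2}\Bigl(8\sqrt{\frac nm}+\frac{49}n\Bigr)\le\frac1{k^5}
\]
except with probability $e^{-3n}$. Fix any $Q$ for which this holds. By Theorem~\ref{thm:cluster} and Markov's inequality, each run returns a tree within distance $\eps/6$ of $T$ with probability at least $1/2$. So, except with probability $2^{-n}$, one of the $n$ runs returns such a tree $T^*$.

Any tree $T'$ satisfies a sample from $\mathcal{RCN}(\eta)$ with probability $1-\eta-\theta\dist(T',T)$. Put $\tau=\theta\eps/12$. The sets of quartets satisfied by trees form a family of VC dimension below $10n$ (Theorem~\ref{thm:dimension}). For large enough $C_0$, Theorem~\ref{thm:vc} therefore shows that, except with probability $e^{-n}$,
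\begin{equation}\label{eq:uniform}
\bigl|\val_Q(T')-\bigl(1-\eta-\theta\dist(T',T)\bigr)\bigr|\le\tau\qquad\text{for every tree }T'.
\end{equation}
The three failure probabilities sum to at most $3\cdot2^{-n}$. If no failure occurs, then
\[
\val_Q(\widehat T)\ge\val_Q(T^*)\ge1-\eta-\theta\eps/6-\tau=1-\eta-3\tau .
\]
Comparing this with \eqref{eq:uniform} gives $\dist(\widehat T,T)\le4\tau/\theta\le\eps$, and also $\opt_Q-\val_Q(\widehat T)\le4\tau\le\eps/3$. A tree with randomly permuted leaves satisfies each quartet with probability $1/3$, so $\opt_Q\ge1/3$. Hence $\val_Q(\widehat T)\ge(1-\eps)\opt_Q$.
\end{proof}

\subsection{Runtime of the Algorithm}

We compute $X$ once, run single linkage $n$ times on $n$-vertex graphs, and score $n$ trees on $m$ quartets. The total time is $\poly(n,m)$. At the sample size of Theorem~\ref{thm:main}, this is polynomial in $n$, $1/\eps$ and $1/\theta$.

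\section{The Similarity Matrix and Its Analysis}\label{sec:matrix}

\subsection{A Gap on Almost All Quartets}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Call the fraction of $L$ lying in a subtree its \emph{mass}. By \eqref{eq:P}, $P_{ab}$ is the sum of the squared masses of the components of $T\setminus\pth(a,b)$.

Suppose that $T$ satisfies $ab|cd$. The four leaves span a central path with distinct ends $p$ and $q$, two legs from $p$ to $a$ and $b$, and two legs from $q$ to $c$ and $d$. Let $A,B$ be the masses of the components of $T\setminus\{p\}$ containing $a,b$. Let $C,D$ be the masses of the components of $T\setminus\{q\}$ containing $c,d$. Let $M_1,M_2,\dots$ be the masses of the subtrees hanging from the interior of the central path, and let $M$ be their sum. Then $A+B+C+D+M=1$.

Every pairing uses each leg exactly once. So the subtrees hanging from the interiors of the legs contribute the same amount $\lambda$ to all three sums, and
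\begin{align*}
P_{ab}+P_{cd}&=\lambda+(C+D+M)^2+(A+B+M)^2,\\
P_{ac}+P_{bd}=P_{ad}+P_{bc}&=\lambda+A^2+B^2+C^2+D^2+2\textstyle\sum_iM_i^2 .
\end{align*}
Since $\sum_iM_i^2\le M^2$, we obtain \eqref{eq:four} with
\[
g\ge2AB+2CD+2M(A+B+C+D)\ge2A(B+M).
\]

Name the leaves so that $A$ is the largest of $A,B,C,D$. Then $3A+(B+M)\ge1$, so either $A$ or $B+M$ is at least $1/4$. As $2A\ge A+B$, it follows that
\[
g\ge\tfrac14\min\{A+B,\;B+M\}.
\]
Thus every $4$-set with $g\le t$ has an ordering $(a,b,c,d)$ for which $T$ satisfies $ab|cd$ and either $A+B\le4t$ or $B+M\le4t$.

To count these orderings, fix $a,c,d$, which determines $q$. Each eligible $b$ hangs from an interior vertex $p$ of $\pth(a,q)$. Here $A+B$ is the mass of $a$ together with the leaves hanging at or before $p$, and $B+M$ is the mass of the leaves hanging at or after $p$ but before $q$. Among the leaves $b$ with $A+B\le4t$, take one whose $p$ is last. All of them are counted in its value of $A+B$, so there are at most $4tn$ of them. Taking the first $p$ shows in the same way that at most $4tn$ leaves $b$ have $B+M\le4t$. Altogether, at most $8tn\cdot n(n-1)(n-2)=O(t)\binom n4$ sets have $g\le t$.
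\end{proof}

\subsection{The SDP}

For $a\ne b$, let $N_{ab}$ be the number of samples that have $\{a,b\}$ as one of their two sides, and let $N_{aa}=0$. Define
\[
Y=\frac{n(n-1)}{12m}\,N,\qquad
\mathcal F=\{Z\succeq0:\ Z_{aa}\le1\text{ for all }a\in L\}.
\]
Our estimate $X$ is a matrix in $\mathcal F$ that minimizes $\|X-Y\|_F^2$ up to an additive error of $1$. The ellipsoid method finds one in polynomial time \citep{gls}, as the objective is convex and $\mathcal F$ has an efficient separation oracle, contains the ball of radius $1/2$ around $I/2$, and lies in the ball of radius $n$ around $0$.

The target matrix $K=\theta P+\frac\eta2J$ belongs to $\mathcal F$. Indeed, for fixed $c,d$, the indicator of the event in \eqref{eq:P} is the $(a,b)$ entry of $\sum_U\mathbf 1_U\mathbf 1_U^{\top}$, where $U$ ranges over the subsets of $L$ cut out by the components of $T\setminus\pth(c,d)$. Averaging over $c,d$ gives $P\succeq0$. Also $K_{aa}\le\theta+\eta/2\le1$.

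\subsection{Concentration and Proof of Lemma~\ref{lem:estimate}}

Write $\cutnorm W=\max_{x,y\in\{\pm1\}^L}x^{\top}Wy$.

\begin{lemma}\label{lem:concentration}
With probability at least $1-e^{-3n}$, we have $\cutnorm{Y-K}\le n^2\sqrt{n/m}+6n$.
\end{lemma}

\begin{proof}
A sample contains two given leaves $a\ne b$ with probability $12/(n(n-1))$. Hence $\E Y_{ab}=\theta P'_{ab}+\eta/2$, where $P'_{ab}$ is the probability in \eqref{eq:P} conditioned on $a,b,c,d$ being distinct. This condition fails with probability at most $5/n$, so $|\E Y_{ab}-K_{ab}|\le5/n$. Each diagonal entry differs by at most $1$. Thus $\cutnorm{\E Y-K}\le6n$.

Now fix $x,y\in\{\pm1\}^L$. We have $x^{\top}Yy=\frac{n(n-1)}{3m}\sum_{i=1}^m\xi_i$, where a sample $ab|cd$ contributes
\[
\xi_i=\tfrac14(x_ay_b+x_by_a+x_cy_d+x_dy_c)\in[-1,1].
\]
The $\xi_i$ are independent. By Theorem~\ref{thm:hoeffding} with $t=3\sqrt{mn}$, the quantity $x^{\top}(Y-\E Y)y$ exceeds $n^2\sqrt{n/m}$ with probability at most $e^{-4.5n}$. Take a union bound over the $4^n$ pairs $(x,y)$.
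\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Every $Z\in\mathcal F$ is a Gram matrix of vectors of length at most $1$. So Theorem~\ref{thm:grothendieck} gives $|\inner{W,Z}|\le2\cutnorm W$ for every matrix $W$. Since $K\in\mathcal F$, we have $\|X-Y\|_F^2\le\|K-Y\|_F^2+1$. Expanding the square, and using $X,K\in\mathcal F$,
\begin{equation}\label{eq:basic}
\|X-K\|_F^2\le2\inner{Y-K,\,X-K}+1\le8\cutnorm{Y-K}+1 .
\end{equation}
Now apply Lemma~\ref{lem:concentration} and divide by $n^2$.
\end{proof}

\begin{remark}[Dependence on the noise]\label{rem:noise}
The factor $\theta^{-4}$ in Theorem~\ref{thm:main} can be lowered to $\theta^{-2}$. Let $\theta'$ be the smallest of $1,\frac12,\frac14,\dots$ that is at least $\theta$, and project $(Y-\frac{1-\theta'}3J)/\theta'$ instead of $Y$. Since $\eta/2=(1-\theta)/3$, the target becomes $\frac\theta{\theta'}P+(1-\frac\theta{\theta'})\frac J3\in\mathcal F$, in which $P$ has coefficient at least $1/2$. The right side of \eqref{eq:basic} grows by a factor of at most $1/\theta$. After rescaling, the mean square error in $P$ is at most $4\theta^{-1}(8\sqrt{n/m}+49/n)$. So $m=O(\theta^{-2}\eps^{-10}n)$ samples suffice, both here and for \eqref{eq:uniform}. As $\theta$ is unknown, we try every power of $1/2$ in $[1/n,1]$ and pass all the resulting trees to the verification step.
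\end{remark}

\section{VC and Natarajan Dimension of Quartets}\label{sec:dimension}

It remains to prove the dimension bound used in \eqref{eq:uniform}. We place the leaves on a line as in \citet[Section~5]{aclm}. Where they recover a quartet from the sign of a polynomial of degree eight, we read it from the closest pair of points.

\begin{theorem}\label{thm:dimension}
On any list of $\ell\ge n$ four-element subsets of $L$, trees induce at most $(30e\ell/n)^n$ different quartet labelings. Consequently, the family of sets $\{\text{quartets satisfied by }T'\}$, where $T'$ ranges over all trees, has VC dimension less than $10n$. The same bound holds for the Natarajan dimension.
\end{theorem}

\begin{proof}
Root a tree $T'$ by subdividing an edge. If the path from the root to a leaf $v$ takes the turns $\beta_1,\beta_2,\ldots\in\{0,1\}$, put $x_v=\sum_j\beta_j4^{-j}$. When the paths to $v$ and $v'$ first differ at turn $j$, we have $\frac23\,4^{-j}\le|x_v-x_{v'}|\le\frac43\,4^{-j}$. So a pair with a deeper LCA is strictly closer on the line. This property survives small perturbations of $x\in\mathbb R^L$.

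Among four leaves $a,b,c,d$, a closest pair $\{a,b\}$ therefore has the deepest LCA. Neither $c$ nor $d$ lies below this LCA, since it would form a deeper pair with $a$ or $b$. Hence $T'$ satisfies $ab|cd$.

The closest pair is found by $\binom62=15$ comparisons of distances. Comparing $|x_a-x_b|$ with $|x_{a'}-x_{b'}|$ requires only the signs of the two nonzero linear forms $(x_a-x_b)\pm(x_{a'}-x_{b'})$. The list thus defines at most $30\ell$ hyperplanes in $\mathbb R^L$. Perturb $x$ to avoid them. The region containing $x$ then determines all $\ell$ labels, and Theorem~\ref{thm:regions} gives the count.

Shattering $\ell$ elements, in either sense, requires $2^\ell$ labelings. With $t=\ell/n\ge1$, this forces $2^t\le30et$, which is false for all $t\ge10$.
\end{proof}

\appendix
\section{Inequalities}\label{app:ineq}

\begin{theorem}[\citealp{hoeffding}]\label{thm:hoeffding}
If $\xi_1,\dots,\xi_m\in[-1,1]$ are independent and $t>0$, then $\Pr\bigl[\sum_i(\xi_i-\E\xi_i)\ge t\bigr]\le e^{-t^2/(2m)}$.
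\end{theorem}

\begin{theorem}[Grothendieck's inequality; see \citealp{kn}]\label{thm:grothendieck}
For every real square matrix $W$ and all Euclidean vectors $u_a,v_b$ of length at most $1$,
\[
\Bigl|\sum_{a,b}W_{ab}\inner{u_a,v_b}\Bigr|\le2\cutnorm W .
\]
\end{theorem}

\begin{theorem}[Regions of an arrangement; see {\citealp[Section~6.1]{matousek}}]\label{thm:regions}
For $h\ge n$, the complement of at most $h$ hyperplanes in $\mathbb R^n$ has at most $\sum_{i=0}^n\binom hi\le(eh/n)^n$ connected components.
\end{theorem}

\begin{theorem}[Uniform convergence; see {\citealp[Theorem~6.8]{ssbd}}]\label{thm:vc}
There is an absolute constant $C_2$ such that the following holds for all $\tau,\delta\in(0,1)$. Let $\mathcal H$ be a family of events of VC dimension at most $d\ge1$ in a finite probability space, and draw $m\ge C_2(d+\ln(1/\delta))/\tau^2$ independent points. With probability at least $1-\delta$, the empirical frequency of every event in $\mathcal H$ is within $\tau$ of its probability.
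\end{theorem}

\end{document}
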